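\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title[Jumping numbers and divisors of large multiplicity]{Contribution of jumping numbers by divisors of large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith and Thompson conjectured that an exceptional divisor contributes jumping numbers exactly when it survives in the log canonical model. Baumers and Veys disproved this with a divisor of multiplicity four meeting a surface along an elliptic curve. We prove that counterexamples of this kind have bounded multiplicity: on threefolds, above an absolute bound, the conjecture holds for every divisor meeting the strict transform of a reduced surface in a curve of genus at least two, or of genus one if the divisor is rational. In arbitrary dimension we prove a non-uniform version, and we extend the theorem of Smith and Thompson to divisors with a linear tangent cone, which settles the conjecture for hyperplane arrangements. We also show that the genus hypothesis is needed, and that the conjecture stays false for Tucker's critically contributing collections.
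\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an effective divisor on a smooth complex variety $X$. The jumping numbers of $(X,D)$ are the coefficients $\lambda$ at which the multiplier ideal $\J(X,\lambda D)$ becomes smaller \cite{ELSV04}. Each exceptional divisor $E$ of a log resolution imposes a condition on these ideals, but many of the conditions are redundant. One would like to recognize from the geometry of $E$ whether it is responsible for a jump.

For curves on a smooth surface this was achieved by Smith and Thompson \cite{ST07}, and Tucker \cite{Tuc10} treated rational surface singularities. On a smooth surface, $E$ contributes a jumping number if and only if it survives in the log canonical model. It then contributes $1-1/a$, where $a$ denotes its multiplicity in the total transform of $D$. Smith and Thompson conjectured the same equivalence in every dimension. Smith and Tucker proved that contributing divisors survive \cite[Appendix]{BV16}. Baumers and Veys \cite{BV16} proved the converse for certain blow-ups of projective space, and refuted it in general with the cone over a plane quartic of genus one. Recently Budur, Shi and Zuo \cite{BSZ26} showed that every surviving divisor gives a root of the Bernstein--Sato polynomial, but such a root need not be a jumping number.

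In this paper we investigate how much of the conjecture remains true. We consider three questions.

The first asks which feature of dimension two makes the theorem work. It turns out to be the fact that binary forms split into linear factors. Suppose that $E$ is created by blowing up a point at which the tangent cone of the total transform of $D$ is a union of hyperplanes. Then the theorem of Smith and Thompson holds for $E$ in any dimension, including the number $1-1/a$ (Theorem \ref{thm:linear}). The same argument proves the conjecture for all hyperplane arrangements, with arbitrary multiplicities.

The second question, which leads to our main results, is whether the conjecture holds once $a$ is large. Let $D$ be a reduced surface in a threefold. Suppose that $E$ meets its strict transform in a curve of genus at least two, or that $E$ is rational and meets it in a curve of genus one. We prove that the conjecture holds for $E$ as soon as $a>15876$ (Theorem \ref{thm:threefold}). Nothing is assumed about the singularities of $D$ or about the way $E$ is created. The example of Baumers and Veys satisfies all the hypotheses except the bound on $a$. In arbitrary dimension, we prove that a divisor created by a point blow-up contributes if its tangent cone has a reduced component of positive geometric genus and $a$ is large. Here the bound depends on the dimension and on the degree of the reduced tangent cone (Theorem \ref{thm:large}). Without a genus hypothesis there are counterexamples with $a$ arbitrarily large.

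The third question is whether a surviving divisor at least takes part in a jump together with other divisors, in the sense of \cite{Tuc10}. We give an isolated surface singularity for which it does not (Theorem \ref{thm:quintic}).

These results fall short of a geometric classification of the contributing divisors in all dimensions. In particular, we do not know whether the bound in Theorem \ref{thm:large} can be made to depend on the dimension alone, and we make no claim that the constant $15876$ is close to optimal.

Section \ref{sec:basic} fixes the terminology. Section \ref{sec:lc} contains the facts about log canonical models that we need, and Section \ref{sec:prelim} expresses contribution in terms of square integrable forms. The positive results are proved in Section \ref{sec:positive}. The counterexamples occupy Sections \ref{sec:ex1} and \ref{sec:ex2}.

\section{Basic notions}\label{sec:basic}

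Throughout, $X$ is a smooth complex variety of dimension $n$. Our questions are local on $X$. So we assume that $X$ is affine, that $D$ is the divisor of a regular function $f$, and that $\omega$ is a nowhere vanishing $n$-form. Log resolutions $\pi:Y\to X$ are projective and are isomorphisms over $X\setminus D$. We write
\[\pi^*D=\sum a_iE_i,\qquad K_\pi=\sum k_iE_i,\qquad \Delta=\sum E_i,\]
so that $\J(X,\lambda D)=\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D})$. The letter $E$ always stands for an exceptional prime divisor, and $a=\ord_E(f)$.

\begin{defn}[\cite{ST07}, \cite{Tuc10}]
Let $G\leq\Delta$ be a reduced divisor. A number $\lambda>0$ is a \emph{candidate} for $G$ if $\lambda a_i\in\Z$ for all $E_i\leq G$. The divisor $G$ \emph{contributes} such a number if
\[\J(X,\lambda D)\neq\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D}+G).\]
It contributes $\lambda$ \emph{critically} if moreover no smaller reduced divisor contributes $\lambda$.
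\end{defn}

Whether $E$ contributes $\lambda$ depends only on the valuation $\ord_E$ \cite[Section 2]{BV16}, so we may replace $Y$ by a higher resolution.

\begin{defn}
Let $X'\to X$ be a projective birational morphism from a smooth variety, which is an isomorphism over $X\setminus D$. Let $Z\subset X'$ be a subvariety of codimension $r\geq2$. We say that $E$ is \emph{created by blowing up $Z$} if $\ord_E$ is the order of vanishing along $Z$. For a general point $z\in Z$, the initial form of $f$ on the normal space to $Z$ at $z$ is a form $F$ of degree $a$ in $r$ variables. We call $F$ the \emph{tangent cone}.
\end{defn}

Every $E$ is created in this way, by \cite[Lemma 2.45]{KM98} and resolution of singularities. The tangent cone includes the earlier exceptional divisors that contain $Z$. We choose $Y$ to dominate the blow-up of $X'$ along $Z$. A general fibre $E_z$ of $E\to Z$ is then smooth and birational to $\PP^{r-1}$, and $\Delta-E$ cuts out a simple normal crossings divisor on it.

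Some statements will assume that $Z$ is \emph{generically finite over $X$}, meaning that its image in $X$ has the same dimension as $Z$. This holds if $Z$ is a point, and also if $X'=X$.

\begin{defn}
Let $t$ be a rational function with $\ord_E(t)=1$, and put $u=(f/t^a)|_E$. This function is well defined up to $a$-th powers. The \emph{cyclic cover} of $E$ is the cover given birationally by $w^a=u$. It may be reducible. Over $E_z$ it is given by $w^a=F(x_1,\dots,x_{r-1},1)$.
\end{defn}

\section{Logarithmic forms and the log canonical model}\label{sec:lc}

We call a rational $m$-canonical form \emph{logarithmic} if it has a pole of order at most $m$ along every prime divisor on every smooth birational model. On a smooth projective variety with a reduced simple normal crossings divisor $B$, the sections of $m(K+B)$ are the logarithmic forms that are regular outside $B$.

A smooth variety $U$ is \emph{of log general type} if, for some $m$, the ratios of its regular logarithmic $m$-canonical forms generate a field of transcendence degree $\dim U$. Equivalently, the dimension of the space of these forms grows like $m^{\dim U}$. Such a variety has only finitely many automorphisms \cite[Chapter 11]{Iit82}.

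The \emph{log canonical model} of $(X,D_{red})$ is
\[X_c=\operatorname{Proj}_X\bigoplus_{m\geq0}R_m,\qquad R_m=H^0(Y,m(K_Y+\Delta)).\]
It exists by \cite{OX12}, and each of its prime divisors appears on every log resolution. For sufficiently divisible $m$, the space $R_m$ consists of the sections of the very ample divisor $m(K_{X_c}+\Delta_c)$, where $\Delta_c$ is the image of $\Delta$. We say that $E$ \emph{survives} if it is a divisor on $X_c$. The next lemma is a variant of the contraction criterion in \cite[Section 3]{BV16}.

\begin{lem}\label{lem:survive}
The divisor $E$ survives if and only if, for some $m$, the ratios of the elements of $R_m$ with a pole of order exactly $m$ along $E$ generate a subfield of $\C(E)$ of transcendence degree $n-1$.
\end{lem}
\begin{proof}
Taking powers, we may assume that $m$ is sufficiently divisible. Then the function field of the center of $E$ on $X_c$ is generated by the ratios of those elements of $R_m$ whose pole along $E$ has maximal order. This order is at most $m$, and it equals $m$ if $E$ is a component of $\Delta_c$. Both implications follow.
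\end{proof}

\begin{cor}\label{cor:necessary}
If $E$ survives, then $\PP^{r-1}\setminus\{F=0\}$ is of log general type.
\end{cor}
\begin{proof}
Take the residue along $E$ of an element of $R_m$, and restrict it to $E_z$. The result is a section of $m(K_{E_z}+(\Delta-E)|_{E_z})$, hence a logarithmic form. It can also be computed on the blow-up of $X'$ along $Z$. Near a point of $\PP^{r-1}$ where $F\neq0$, the new exceptional divisor is the whole preimage of $D$, so the form is regular there. By Lemma \ref{lem:survive}, the residues define a generically finite map on $E$, and therefore on $E_z$.
\end{proof}

Write $\Omega=\sum(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\cdots$ for the Euler form on an affine space. The following partial converse will be used in the examples.

\begin{lem}\label{lem:cone}
Let $F$ be a form of degree $a$ in $n\geq2$ variables such that $U=\PP^{n-1}\setminus\{F=0\}$ is of log general type. Let $\ell\neq0$ be a linear form, and let $f=F+c\ell^{a+1}$ on $X=\A^n$, with $c\in\C$. Then the divisor $E$ created by blowing up the origin survives.
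\end{lem}
\begin{proof}
A regular logarithmic $m$-canonical form on $U$ can be written as $\eta=g\,(\Omega/F)^m$, where $g$ is a form of degree $m(a-n)$. Put $\varphi=\ell^{a+1}/f$. The Euler vector field sends $\log\varphi$ to $F/f$, so $d\log\varphi\wedge\Omega=(F/f)\,\omega$ for the standard form $\omega$. Hence
\[(d\log\varphi)^m\wedge\eta=g\,(\omega/f)^m.\]
Pullbacks and wedge products of forms with logarithmic poles have logarithmic poles. So this form is logarithmic. As it is regular outside $D$, it lies in $R_m$. Its order along $E$ is $m(a-n)+m(n-1)-ma=-m$. The ratios of these forms restrict on $E$ to the ratios of the forms $\eta$, and Lemma \ref{lem:survive} applies.
\end{proof}

If $n=3$, $F$ is reduced, $\ell$ is general and $c\neq0$, then $f$ has an isolated singularity at the origin. It is superisolated in the sense of Luengo \cite{Lue87}.

\section{Preliminary results}\label{sec:prelim}

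\subsection{Known results and three questions}

We use two results from \cite{BV16}. The first is a consequence of local vanishing, and the second follows from the theorem of Smith and Tucker.

\begin{prop}[{\cite[Proposition 4.3 and Corollary 4.6]{BV16}}]\label{prop:BV}
\leavevmode
\begin{enumerate}
\item Let $\lambda$ be a candidate for $E$, and let $L_\lambda=\Oc_Y(K_Y+E-\floor{\lambda\pi^*D})|_E$. Then $E$ contributes $\lambda$ if and only if $\pi_*L_\lambda\neq0$.
\item If $E$ contributes a jumping number, then $E$ survives.
\end{enumerate}
\end{prop}

The converse of (2) holds for $n=2$ \cite{ST07} and fails for $n=3$ \cite[Section 7]{BV16}. Let $E$ be a surviving divisor.

\begin{q}\label{q:linear}
Is there a condition on the tangent cone, automatic for $n=2$, which forces $E$ to contribute $1-1/a$?
\end{q}
\begin{q}\label{q:large}
Does $E$ contribute a jumping number when $a$ is large?
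\end{q}
\begin{q}\label{q:critical}
Is $E$ a component of a critically contributing divisor?
\end{q}

\subsection{Square integrable forms}

The relation between multiplier ideals and holomorphic forms on cyclic covers is classical; see \cite{Lib83}, \cite{LV90}, \cite{EV92} and \cite{Bud03}. We need it in the following form.

\begin{prop}\label{prop:L2}
\leavevmode
\begin{enumerate}
\item Suppose that $\pi(E)$ is a point, and let $S$ be a smooth projective model of the cyclic cover of $E$. Then $E$ contributes a jumping number if and only if $p_g(S)>0$.
\item Suppose that $Z$ is generically finite over $X$, and let $0\leq j<a$ be an integer. Assume that for general $z\in Z$ there is a homogeneous rational function $\rho\neq0$ of degree $-r-j$ such that $\rho F^{j/a}\Omega$ is square integrable on $\PP^{r-1}$. Then $E$ contributes $1-j/a$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\lambda$ be a candidate for $E$. Near a point of $E$, choose analytic coordinates with $E=\{y_0=0\}$ and $f=y_0^a\prod_{i\geq1}y_i^{b_i}$. Multiplication by $f^{-\lambda}$, followed by the residue along $E$, identifies the rational sections of $L_\lambda$ with the multivalued forms $\theta u^{-\lambda}$, where $\theta$ is a rational top form on $E$. A local generator of $L_\lambda$ becomes
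\[\prod_{i\geq1}y_i^{-\{\lambda b_i\}}\,dy_1\wedge\dots\wedge dy_{n-1}.\]
The exponents lie in $(-1,0]$. Thus a rational section is regular exactly where the corresponding form is locally square integrable. The same description holds on $E_z$.

(1) A rational top form on $S$ is regular if and only if it is square integrable. The eigenforms of the covering group are the forms $\theta w^{-j}=\theta u^{-j/a}$. Therefore $p_g(S)=\sum_{j=1}^a h^0(E,L_{j/a})$. Since $L_{\lambda+1}\cong L_\lambda$, the claim follows from Proposition \ref{prop:BV}(1).

(2) Put $\lambda=1-j/a$. The form $\rho F^{j/a}\Omega$ is a rational form times $(F/x_r^a)^{-\lambda}$, so it gives a non-zero section of $L_\lambda|_{E_z}$. By generic base change, the direct image of $L_\lambda$ on $Z$ has positive rank. As $Z$ is generically finite over $X$, we get $\pi_*L_\lambda\neq0$.
\end{proof}

\section{Positive answers}\label{sec:positive}

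\subsection{Linear tangent cones}

Let $V$ be the space of linear forms in $r\geq2$ variables. A subset of $V$ is \emph{irreducible} if it is not contained in $V_1\cup V_2$ for any decomposition $V=V_1\oplus V_2$ with $V_1,V_2\neq0$. An irreducible set spans $V$. For $r=2$, irreducibility means that the set contains three pairwise non-proportional forms.

\begin{thm}\label{thm:linear}
Let $E$ be created by blowing up a subvariety $Z$ that is generically finite over $X$. Suppose that the tangent cone $F$ is a product of linear forms. Then the following are equivalent:
\begin{enumerate}
\item $E$ contributes a jumping number,
\item $E$ survives in the log canonical model,
\item the linear factors of $F$ form an irreducible set,
\item $E$ contributes $1-1/a$.
\end{enumerate}
The implication $(3)\Rightarrow(4)$ holds even if $F$ has non-linear factors.
\end{thm}

For $n=2$ this is the theorem of Smith and Thompson. The form needed for (4) is built from Whitney's ear decomposition of a connected matroid \cite{Whi35}.

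\begin{lem}\label{lem:ear}
Let $F$ be a form of degree $a$ in $r\geq2$ variables whose linear factors form an irreducible set. Then there is a homogeneous rational function $\rho\neq0$ of degree $-r-1$ such that $\rho F^{1/a}\Omega$ is square integrable on $\PP^{r-1}$.
\end{lem}
\begin{proof}
We construct increasing sets $A_t$ of pairwise non-proportional linear factors of $F$, with spans $W_t$, and rational functions $\rho_t$ of degree $-\dim W_t-1$ in the variables $W_t$. Start with any linear factor $\ell_0$, and put $A_0=\{\ell_0\}$ and $\rho_0=\ell_0^{-2}$.

Suppose that $W_t\neq V$. By irreducibility, the span of the linear factors outside $W_t$ meets $W_t$ non-trivially. So, after rescaling, there are factors $y_0,\dots,y_k\notin W_t$ with
\[y_0+\dots+y_k=\ell\in W_t\setminus\{0\}.\]
Choose $k$ minimal. Then $k\geq1$, and the $y_i$ are pairwise non-proportional. Moreover, $y_1,\dots,y_k$ are independent modulo $W_t$. Indeed, a relation among them with non-zero value in $W_t$ would be shorter, and a relation with value zero could be used to shorten the given one. Put
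\[A_{t+1}=A_t\cup\{y_0,\dots,y_k\},\qquad \rho_{t+1}=\rho_t\,\frac{\ell}{y_0\cdots y_k}.\]
The process stops when $W_t=V$, and we let $\rho$ be the last function.

We claim that, for all positive numbers $(\varepsilon_y)_{y\in A_t}$ with sum $1$, the integral of
\[|\rho_t|^2\prod_{y\in A_t}|y|^{2\varepsilon_y}\]
over the affine hyperplane $\{\ell_0=1\}$ in $W_t^*$ is finite. For $t=0$ the hyperplane is a point. To pass from $t$ to $t+1$, integrate first over $y_1,\dots,y_k$. Write $\varepsilon=\varepsilon_{y_0}+\dots+\varepsilon_{y_k}<1$. For $\ell\neq0$, rescaling the variables gives
\[\int_{\C^k}|\ell|^2\prod_{i=0}^k|y_i|^{2\varepsilon_{y_i}-2}=C\,|\ell|^{2\varepsilon}.\]
The constant $C$ is finite. Indeed, on $\PP^k$ the corresponding form is singular only along $k+2$ hyperplanes in general position. Its exponents there are $\varepsilon_{y_i}-1>-1$ and, at infinity, $-\varepsilon>-1$. Since $A_t$ spans $W_t$, the function $|\ell|^{2\varepsilon}$ is bounded by a constant times $\sum_{y\in A_t}|y|^{2\varepsilon}$. What remains is thus bounded by finitely many integrals of the type considered for $t$. This proves the claim.

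Finally, let $A$ be the last set $A_t$, and write $F=F'\prod_{y\in A}y$, with $\deg F'=e$. Because $A$ spans $V$, the function $|F'|^{2/a}$ is bounded by a constant times $\sum_{y\in A}|y|^{2e/a}$. The lemma now follows from the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The implication $(4)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(2)$ is Proposition \ref{prop:BV}(2). If (3) fails for $V=V_1\oplus V_2$, then scaling $V_1$ defines a non-trivial action of $\C^*$ on $\PP^{r-1}\setminus\{F=0\}$. This variety is then not of log general type, and (2) fails by Corollary \ref{cor:necessary}. The implication $(3)\Rightarrow(4)$ follows from Lemma \ref{lem:ear} and Proposition \ref{prop:L2}(2).
\end{proof}

Call a flat $W$ of a hyperplane arrangement irreducible if the equations of the hyperplanes containing it form an irreducible set on the normal space of $W$.

\begin{cor}
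Let $D$ be a central hyperplane arrangement in $\A^n$, with arbitrary multiplicities. The exceptional divisors that contribute a jumping number are exactly those that survive. They are the divisors $E_W$ created by blowing up the irreducible flats $W$ of codimension at least two, and $E_W$ contributes $1-1/\ord_W(f)$.
\end{cor}
\begin{proof}
The $E_W$ are the exceptional divisors of a log resolution \cite[Lemma 2.1]{Tei08}, so no other exceptional divisor survives. Apply Theorem \ref{thm:linear} with $X'=X$ and $Z=W$.
\end{proof}

\begin{rmk}
Musta\c t\u a \cite{Mus06} wrote the multiplier ideals of an arrangement as an intersection over all flats, and Teitler \cite{Tei08} showed that the irreducible flats suffice. By the corollary, no irreducible flat of codimension at least two can be left out. Combinatorial formulas for the jumping numbers themselves are given in \cite{Bud10} and \cite{BS10}.
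\end{rmk}

\subsection{Large multiplicity in arbitrary dimension}

The geometric genus of a singular variety will mean that of a smooth projective model.

\begin{thm}\label{thm:large}
For all integers $r\geq3$ and $\delta\geq1$ there is a constant $c=c(r,\delta)$ with the following property. Let $E$ be created by blowing up a subvariety $Z$ of codimension $r$ that is generically finite over $X$. Suppose that the reduced tangent cone has degree at most $\delta$, and that some irreducible factor of $F$, of multiplicity $m_0$, defines a hypersurface in $\PP^{r-1}$ of positive geometric genus.

If $a>cm_0$, then $E$ contributes $1-j/a$ for some integer $j$ with $1\leq j\leq c$. In particular, $E$ survives.
\end{thm}
\begin{proof}
There is a number $M=M(r,\delta)$ such that every reduced hypersurface of degree at most $\delta$ in $\PP^{r-1}$ has a log resolution on which all multiplicities of its total transform are at most $M$. Indeed, a log resolution at the generic point of a family spreads out over an open subset, and we conclude by Noetherian induction. Put $Q=\max(M,\delta,2)$ and $c=Q^{\delta+1}$.

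Write $F=\prod_{i=0}^sG_i^{m_i}$, with distinct irreducible factors $G_i$ of degree $d_i$, where $G_0$ is the given factor. Let $\mu:P\to\PP^{r-1}$ be a resolution as above, and let $B$ be the strict transform of $\{G_0=0\}$. Since $P$ is rational of dimension at least two, $H^1(P,K_P)=0$. So the residue map
\[H^0(P,K_P+B)\to H^0(B,K_B)\neq0\]
is surjective. Choose a non-zero $\eta=\rho_0\Omega$ in $H^0(P,K_P+B)$.

By Dirichlet's approximation theorem, there are integers $1\leq j\leq Q^\delta$ and $l_1,\dots,l_s$ such that
\[\varepsilon_i=\frac{jm_i}{a}-l_i\quad\text{satisfies}\quad|\varepsilon_i|<\frac1Q\qquad(1\leq i\leq s).\]
Put $l_0=0$ and $\varepsilon_0=jm_0/a$. As $a>cm_0$, we have $0<\varepsilon_0<1/Q$, and in particular $j<a$. The number $\sum\varepsilon_id_i=j-\sum l_id_i$ is an integer of absolute value less than $\delta/Q\leq1$. Hence it is zero, and $\rho=\rho_0\prod G_i^{-l_i}$ has degree $-r-j$. Now
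\[\rho F^{j/a}\Omega=\eta\prod_{i=0}^sG_i^{\varepsilon_i},\]
and the divisor of this form on $P$ is at least
\[-B+\sum_i\varepsilon_i\,\mu^*\{G_i=0\}.\]
The latter divisor has simple normal crossings support. Its coefficient along $B$ is $-1+\varepsilon_0>-1$, and its other coefficients have absolute value less than $M/Q\leq1$. So the form is square integrable. The integer $j$ depends only on $Q$, $a$ and the $m_i$, and hence not on the general point $z$. Proposition \ref{prop:L2}(2) finishes the proof.
\end{proof}

\begin{rmk}
Suppose that $D$ is reduced, and that $E$ is created by a point blow-up in a resolution process with permissible centers. In such a process the multiplicity of the strict transform never increases, and the exceptional divisors have normal crossings. So we may take for $\delta$ the maximal multiplicity of $D$ plus $n$, and $m_0\leq\delta$. The bound on $a$ then depends only on $n$ and the multiplicity of $D$.
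\end{rmk}

\subsection{An absolute bound on threefolds}

In dimension three we can remove both the dependence on $\delta$ and the condition on the center.

\begin{thm}\label{thm:threefold}
Let $\dim X=3$. Suppose that $E$ meets a component $E_i$ with $\gcd(a,a_i)=1$, for instance the strict transform of a reduced component of $D$. Let $B$ be a component of $E\cap E_i$, and assume that either $g(B)\geq2$, or $g(B)=1$ and $E$ is rational. If $a>15876$, then the following are equivalent:
\begin{enumerate}
\item $E$ contributes a jumping number,
\item $E$ survives in the log canonical model.
\end{enumerate}
\end{thm}

The example in \cite[Section 7]{BV16} has $E$ rational, $g(B)=1$ and $a=4$, so some bound is necessary. The proof rests on an analogue of Castelnuovo's theorem on plane Cremona transformations with an irrational fixed curve, valid for all surfaces with $p_g=0$. Besides the classification of surfaces \cite{BHPV04}, we use the following two results.
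\begin{itemize}
\item A birational automorphism of finite order of a rational surface, fixing pointwise a curve of positive genus, has order at most $6$ (Castelnuovo, Blanc \cite[Theorem 3]{Bla06}).
\item A minimal surface $S$ of general type has at most $42^2K_S^2$ automorphisms (Xiao \cite{Xia95}).
\end{itemize}

\begin{prop}\label{prop:surface}
Let $S$ be a smooth projective surface with $p_g(S)=0$. Let $\sigma$ be an automorphism of finite order $a>15876$ that fixes an irreducible curve $B$ pointwise. Assume that either $g(B)\geq2$, or $g(B)=1$ and $S/\sigma$ is rational. Then there is a morphism $S\to\Gamma$ onto a curve of positive genus, with general fibre $\PP^1$, such that $\sigma$ acts trivially on $\Gamma$.
\end{prop}
\begin{proof}
The surface $S$ is not rational, by the first result above. Suppose that it is ruled over an irrational curve $\Gamma$. The ruling is given by the Albanese map, so $\sigma$ acts on $\Gamma$. The curve $B$ is irrational and therefore dominates $\Gamma$. Hence the action on $\Gamma$ is trivial, as required.

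It remains to exclude $\kappa(S)\geq0$. In that case we replace $S$ by its minimal model, on which $\sigma$ acts biregularly. The curve $B$ is not contracted, and its image is smooth because it lies in the fixed locus.

\smallskip
\emph{The case $\kappa(S)=2$.} Here $0<\chi(\Oc_S)=1-q(S)$, so $\chi(\Oc_S)=1$. The Bogomolov--Miyaoka--Yau inequality gives $K_S^2\leq9$. Thus $a\leq9\cdot42^2=15876$.

\smallskip
\emph{The case $\kappa(S)=0$.} The canonical cover $\tilde S\to S$ is \'etale, and $\tilde S$ is a K3 or abelian surface. Choose a lift of $\sigma$ fixing a point over $B$. Its differential at that point has eigenvalues $1$ and $\zeta$, where $\zeta$ is a primitive $a$-th root of unity. So the lift multiplies the nowhere vanishing $2$-form by $\zeta$. Hence $\zeta$ is an eigenvalue on $H^2(\tilde S,\Q)$, which has dimension at most $22$. This gives $[\Q(\zeta):\Q]\leq22$, and so $a\leq66$.

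\smallskip
\emph{The case $\kappa(S)=1$.} Let $p:S\to\Gamma$ be the elliptic fibration. It is canonical, so $\sigma$ acts on $\Gamma$. If $B$ dominates $\Gamma$, then $\sigma$ acts on a general fibre with a fixed point, and $a\leq6$.

Otherwise $B$ lies over a point $b\in\Gamma$, which is fixed by $\sigma$. By Kodaira's list of fibres, $g(B)=1$ and the fibre over $b$ is a multiple of $B$. So $S/\sigma$ is rational. From $\chi(\Oc_S)\geq0$ we get $g(\Gamma)\leq q(S)\leq1$. We claim that
\begin{equation}\label{eq:q}
q(S)=g(\Gamma).
\end{equation}
If not, $\Gamma=\PP^1$ and the Albanese variety is an elliptic curve. A general fibre of $p$ dominates this curve, and so does $B$. Then $\sigma$ acts trivially on it, which contradicts the rationality of $S/\sigma$.

Next we bound the order $e$ of $\sigma$ on $\Gamma$. If $g(\Gamma)=1$, then $e\leq6$ because $b$ is fixed. If $g(\Gamma)=0$, then $\chi(\Oc_S)=1$ by \eqref{eq:q}, so $S$ has Euler number $12$ and $b_2(S)=10$. Let $\Sigma\subset\Gamma$ be the set of points whose fibre has singular support. The Euler numbers of these fibres are positive and add up to $12$, so $1\leq|\Sigma|\leq12$. A single fibre of Euler number $12$ would have at least $11$ components, and these would be independent in $H^2(S,\Q)$. Hence $|\Sigma|\geq2$. The set $\Sigma$ is invariant and does not contain $b$. A non-trivial automorphism of finite order of $\PP^1$ has two fixed points, and all its other orbits are free. So $\Sigma$ contains a free orbit, and $e\leq12$.

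Finally we bound the order $N=a/e$ of $\sigma^e$, which acts on the generic fibre of $p$. If it is not a translation, then $N\leq6$. Otherwise it is the translation by a $\C(\Gamma)$-rational point of order $N$ on the Jacobian. If the $j$-invariant is not constant, this point gives a dominant map from $\Gamma$ to the modular curve $X_1(N)$. As $g(\Gamma)\leq1$, we get $N\leq15$. If the $j$-invariant is constant, the monodromy of $p$ acts through automorphisms of an elliptic curve. It is not trivial, for otherwise the invariant cycle theorem would give $q(S)\geq g(\Gamma)+1$, against \eqref{eq:q}. Our point is then fixed by a non-trivial group automorphism of an elliptic curve, so $N\leq3$. Altogether, $a\leq12\cdot15$.

\smallskip
Each case contradicts $a>15876$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
By Proposition \ref{prop:BV}(2), we only have to prove $(2)\Rightarrow(1)$. Let $E$ be created by blowing up $Z$. If $\pi(E)$ is a curve, then $Z$ is a curve, generically finite over $X$. In that case $r=2$ and Theorem \ref{thm:linear} applies.

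Suppose that $\pi(E)$ is a point, and that $E$ survives but contributes no jumping number. The order of $u$ along $B$ is congruent to $a_i$ modulo $a$. So the cyclic cover of $E$ is irreducible and totally ramified along $B$. Let $S$ be an equivariant smooth projective model of it, and let $\sigma$ generate the covering group. Then $\sigma$ has order $a$ and fixes pointwise a curve isomorphic to $B$, and $S/\sigma$ is birational to $E$. By Proposition \ref{prop:L2}(1), $p_g(S)=0$.

Proposition \ref{prop:surface} now gives a ruling $S\to\Gamma$ over an irrational curve, which factors rationally through $E$. Since $E$ is birational to $Z\times\PP^{r-1}$, the center $Z$ dominates $\Gamma$. So $Z$ is an irrational curve and $r=2$. The map $S\dashrightarrow Z$ contracts the fibres of the ruling. Its general fibre, which is birational to the curve
\[w^a=F(x,1),\]
therefore has only rational components.

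On the other hand, $E$ survives, so $F$ has at least three distinct zeros by Corollary \ref{cor:necessary}. Lemma \ref{lem:ear} provides a non-zero square integrable form $\rho F^{1/a}\Omega$. This is a regular $1$-form on the smooth projective model of the same curve, a contradiction.
\end{proof}

\section{A counterexample to Question \ref{q:large}}\label{sec:ex1}

The genus hypothesis in Theorem \ref{thm:threefold} cannot be dropped, even for isolated singularities with an irreducible tangent cone.

\begin{example}
For $k\geq3$, put $a=2k+1$ and
\[F=M_1+M_2+M_3=x^{k+1}y^k+x^ky^{k-1}z^2+z^{2k+1}.\]
Let $D\subset\A^3$ be given by $F+\ell^{a+1}=0$, with $\ell$ general, and let $E$ be created by blowing up the origin.

In the chart $z=1$, the monomials $M_1$ and $M_2$ are coordinates on the torus, because their exponent matrix has determinant $-1$. So $\{F=0\}$ is an irreducible rational curve. The cyclic cover $w^a=M_1+M_2+1$ has function field $\C(M_1,w)$. By Proposition \ref{prop:L2}(1), $E$ contributes no jumping number.

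To see that $E$ survives, take positive rational numbers $t_1,t_2,t_3$ with sum $1$. For sufficiently divisible $m$, consider
\[\eta_t=\left(\frac{M_1^{t_1}M_2^{t_2}M_3^{t_3}}{xyz}\cdot\frac{\Omega}{F}\right)^m.\]
On the projective plane with coordinates $(M_1:M_2:M_3)$, this form has poles of order at most $m$ along four lines in general position, and no other poles. So it is logarithmic. For $t_1=t_2=t_3=\frac13$, the exponents of $x,y,z$ in $M_1^{t_1}M_2^{t_2}M_3^{t_3}$ are $\frac{2k+1}3$, $\frac{2k-1}3$ and $\frac{2k+3}3$, which are all larger than $1$. Hence $\eta_t$ is regular on $\PP^2\setminus\{F=0\}$ for all $t$ near this point. The ratios of these forms include two independent monomials. So $\PP^2\setminus\{F=0\}$ is of log general type, and $E$ survives by Lemma \ref{lem:cone}.
\end{example}

\section{A counterexample to Question \ref{q:critical}}\label{sec:ex2}

We use a rational quintic with cusps of types $E_6$ and $A_6$. Such curves occur in the classification of plane quintics \cite{Nam84}; everything we need is checked below.

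\begin{thm}\label{thm:quintic}
Let
\[F=y^3z^2+(x^4+2x^3y-2x^2y^2)z+x^4y-2x^5,\]
and let $D\subset\A^3$ be given by $f=F$ or by $f=F+\ell^6$, with $\ell$ general. The divisor $E$ created by blowing up the origin survives in the log canonical model. However, for every reduced divisor $G$ with $E\leq G\leq\Delta$ and every candidate $\lambda$ for $G$,
\[\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D}+G)=\pi_*\Oc_Y(K_\pi-\floor{\lambda\pi^*D}+G-E).\]
In particular, $E$ is not a component of any critically contributing divisor.
\end{thm}
\begin{proof}
We first describe the curve $C=\{F=0\}$. Near $P=(0:0:1)$ we have
\[F=y^3+x^4+2x^3y-2x^2y^2-2x^5+x^4y.\]
Let $v_P$ be the monomial valuation with $v_P(x)=3$ and $v_P(y)=4$. It has log discrepancy $7$, and $v_P(F)=12$. In the chart $y=1$, put $s=z+\frac12x^4+x^3-x^2$. Then
\[F=s^2-x^7-\tfrac14x^8.\]
The only singular point in this chart is $Q=(0:1:0)$. Let $v_Q$ be the monomial valuation with $v_Q(x)=2$ and $v_Q(s)=7$. It has log discrepancy $9$, and $v_Q(F)=14$. The line $y=0$ meets $C$ only in $P$ and in the smooth point $(1:0:2)$. So $P$ and $Q$ are the only singular points.

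\smallskip
\emph{The divisor $E$ survives.} Let $g$ be a form of degree $2m$ with $v_P(g)\geq5m$ and $v_Q(g)\geq5m$. At $P$, the equation $F$ is non-degenerate, with Newton polygon $\{3\alpha+4\beta\geq12,\ \alpha,\beta\geq0\}$. For each monomial $x^iy^j$ of $g$, the point $(i/m+1,\,j/m+1)$ lies in this polygon. So $g\,(\Omega/F)^m$ has poles of order at most $m$ on a toric log resolution at $P$. The same holds at $Q$, with the polygon $\{2\alpha+7\beta\geq14,\ \alpha,\beta\geq0\}$. Thus $g\,(\Omega/F)^m$ is a regular logarithmic form on $\PP^2\setminus C$.

Counting the monomials excluded at $P$ and at $Q$, we see that the space of such $g$ has dimension at least
\[\frac{(2m)^2}{2}-\frac{(5m)^2}{2\cdot12}-\frac{(5m)^2}{2\cdot14}-O(m)=\frac{11}{168}\,m^2-O(m).\]
So $\PP^2\setminus C$ is of log general type, and $E$ survives by Lemma \ref{lem:cone}.

\smallskip
\emph{The two sheaves agree.} Suppose that they differ. Replacing $\lambda$ by $\lambda+1$ multiplies both sheaves by $f$, so we may assume that $0<\lambda\leq1$. Take a section $g$ of the first sheaf that is not a section of the second. Then
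\begin{equation}\label{eq:lc}
\ord_{E_i}(g)+k_i+1\geq\lambda a_i\quad\text{for all }i,
\end{equation}
with equality for $E$. In particular $g$ has no pole along $D$, so it is a polynomial. The equality says that $\lambda=j/5$, where $j=\ord_E(g)+3\in\{3,4,5\}$.

Let $g_0$ be the initial form of $g$, of degree $j-3$. By \eqref{eq:lc}, the multivalued form $gf^{-\lambda}\omega$ has at most logarithmic poles on $Y$. The same is then true of its residue along $E$, which is $g_0F^{-\lambda}\Omega$. Testing this at $v_P$ and $v_Q$ gives
\[v_P(g_0)\geq\frac{12j}5-7,\qquad v_Q(g_0)\geq\frac{14j}5-9.\]

For $j=3$ the form $g_0$ is constant, and the first inequality fails. For $j=4$ and $j=5$, the first inequality reads $v_P(g_0)\geq\frac{13}5$ and $v_P(g_0)\geq5$. In both cases it forces $g_0$ to be a form in $x$ and $y$ alone. Then $v_Q(g_0)\leq2(j-3)$, which equals $2$ or $4$. But the second inequality requires $\frac{11}5$ or $5$, respectively. This contradiction completes the proof.
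\end{proof}

\end{document}
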